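\documentclass[11pt]{article}

\usepackage[top=1in, left=1.20in, bottom=1in, right=1.20in]{geometry}
\usepackage{hyperref}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}{}[theorem]

\title{Graphs with large girth and minimum degree at least three contain induced subdivisions with prescribed lengths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
An {\em arris} of a subdivision of a graph $H$ is a path that replaces an edge of $H$. Several proofs that graphs with large girth and restricted holes are $3$-colorable analyze the arris lengths of induced $K_4$-subdivisions. Recently, Gir\~ao and Hunter, and Kuang and Wang, found induced $K_{d+1}$-subdivisions in graphs with minimum degree $d$ and large girth, without control of the lengths. In this paper, we prove that the lengths can be prescribed exactly. If $G$ has minimum degree at least $\max\{3,\Delta(H)\}$ and sufficiently large girth, then for some large $\ell$ it contains, as an induced subgraph, every bipartite subdivision of $H$ whose arrises have lengths in $[\log^{600}\ell,\ell]$. Moreover, any forest of $H$ can be left unsubdivided. The degree, parity and forest conditions are all necessary. In particular, every graph with minimum degree at least three and sufficiently large girth has a hole whose length is a power of two.
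\end{abstract}

\section{Introduction}

Throughout, graphs are finite and simple, and logarithms without a base are natural. We write $\delta(G)$, $\Delta(G)$ and $g(G)$ for the minimum degree, the maximum degree and the girth of a graph $G$. A {\em hole} is a chordless cycle with at least four vertices. A {\em subdivision} of a graph $H$ is obtained by replacing the edges of $H$ with internally disjoint paths. Borrowing a term from \cite{CZ22}, we call these paths its {\em arrises}.

Wu, Xu and Xu \cite{WXX1} conjectured that, for each $k\geq2$, a graph with girth $2k+1$ and no longer odd hole is $3$-colorable. This was confirmed in \cite{CS23,WXX2,WW23,Chen23}, and the analogue for girth $2k\geq8$ and even holes was proved in \cite{Chen25,WW26}. For large $k$, the proof of the conjecture starts from a theorem of Chen and Zhou \cite{CZ22}: a $4$-vertex-critical counterexample has no induced $K_4$-subdivision with four odd faces. Chen \cite{Chen23} then excluded further induced $K_4$-subdivisions, in which one arris has length one. Since $4$-vertex-critical graphs have minimum degree at least three, these arguments lead to a general question.

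\begin{question}\label{question}
Which subdivisions, with which arris lengths, must occur as induced subgraphs of a graph with large girth and given minimum degree?
\end{question}

Much is known when some of the requirements are dropped. Mader \cite{Mader} proved that every graph with minimum degree at least $\max\{3,\Delta(H)\}$ and large girth contains a subdivision of $H$. K\"uhn and Osthus \cite{KO} recorded the problem, due to Shi, of finding an induced $K_{d+1}$-subdivision when the minimum degree is $d$. For its recent solution see Gir\~ao and Hunter \cite{GH} and Kuang and Wang \cite{KW}. The former show that girth $10^8$ suffices when $d\geq10^8$. These theorems do not prescribe lengths.

As for lengths, Thomassen \cite{T83a} found cycles of every even residue in graphs with minimum degree three and large girth, and in \cite{T83b} he found subdivisions with prescribed even residues in graphs with large minimum degree. Liu and Montgomery \cite{LM} proved that large average degree forces a clique subdivision whose arrises all have the same length, as well as cycles of all even lengths in an interval $[\log^8\ell,\ell]$. The subgraphs in these results need not be induced. For holes, Scott and Seymour \cite{SS} obtained every residue from large chromatic number and bounded clique number, and Aravind et al.\ \cite{A+} found a hole of length exponential in the girth when the minimum degree is at least three.

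In this paper, we obtain induced subdivisions with exact lengths under Mader's degree condition.

\begin{theorem}\label{main thm}
Let $H$ be a graph and $F$ be a forest in $H$. Let $G$ be a graph with $\delta(G)\geq\max\{3,\Delta(H)\}$ whose girth is sufficiently large in terms of $H$. Then there is a number $\ell\geq g(G)$ such that $G$ contains, as an induced subgraph, every bipartite subdivision of $H$ in which the edges of $F$ are not subdivided and all other arrises have lengths in $[\log^{600}\ell,\ell]$.
\end{theorem}

By subdividing $H$ first, we can also give the edges of $F$ any fixed lengths. The conditions in Theorem \ref{main thm} are necessary, since for every $d\geq2$ there are $d$-regular bipartite graphs with arbitrarily large girth \cite{ES}. Such graphs show that the degree condition cannot be lowered, that the subdivision must be bipartite, that $F$ cannot contain a cycle, and that $\ell$ must depend on $G$. We have not tried to optimize the exponent $600$. Taking $H=K_{d+1}$ with $F$ edgeless, and $H=K_3$ with $F$ a two-edge path, we get

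\begin{corollary}\label{cor}
Let $d\geq3$. Every graph with minimum degree at least $d$ and sufficiently large girth has
\begin{itemize}
\item[(1)] an induced $K_{d+1}$-subdivision whose arrises all have the same length, and
\item[(2)] a hole whose length is a power of two.
\end{itemize}
\end{corollary}

Erd\H{o}s and Gy\'arf\'as (see \cite{E97}) conjectured that every graph with minimum degree at least three has a cycle whose length is a power of two. Corollary \ref{cor} (2) is an induced form of this statement for graphs with large girth.

If only the residues of the lengths are prescribed, then logarithmic girth is enough.

\begin{theorem}\label{mod thm}
Let $d\geq3$ and $m\geq1$ be integers, and $H$ be an $h$-vertex graph with $\Delta(H)\leq d$. Let $w:E(H)\rightarrow\mathbb{Z}$ have even sum on every cycle of $H$. If $\delta(G)\geq d$ and
\[g(G)\geq1400+100\log_d(mh),\]
then $G$ has an induced subdivision of $H$ in which the arris of each edge $f$ has length congruent to $w(f)$ modulo $2m$.
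\end{theorem}

Every residue modulo an odd number has an even representative, so there is no restriction on the residues for odd moduli. The girth bound has the right order, as there are $d$-regular graphs with girth at least $g$ and $d^{O(g)}$ vertices \cite{ES}. For $H=K_{d+1}$ and $m=1$, girth $1600$ suffices for every $d\geq3$.

The case $H=K_3$ gives coloring results. A graph with girth $g\geq1500$ and no even hole longer than $3^{g/100-15}$ is $2$-degenerate, and hence $3$-colorable. The same holds for a graph with girth at least $1600$ and no hole of length divisible by three. Without the girth assumption, such graphs are known to have bounded chromatic number \cite{BCT}.

Our theorems concern bipartite subdivisions, which are the only ones that a degree condition can force. We do not decide whether chromatic number four and large girth force non-bipartite ones, such as the odd $K_4$-subdivisions of \cite{CZ22}.

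Several tools come from earlier work. The partition into trees in Lemma \ref{skeleton} goes back to \cite{T83a,Mader}, and random selection is used to obtain induced subgraphs in \cite{KO,GH}. The new point of that lemma is that the pieces carrying the future branch vertices greatly outnumber the pieces used to connect them, and that this can be arranged with no bound on the maximum degree. Lemma \ref{expander} is a hypergraph version of the expander lemma of Koml\'os and Szemer\'edi \cite{KS}. Claims \ref{good} and \ref{escape} adapt the method of Liu and Montgomery \cite{LM} for expanding around a small forbidden set and a few shortest paths, and our bridges take the place of their adjusters.

\section{Preliminaries}

For integers $d\geq3$ and $t\geq1$, let $T(d,t)$ be the rooted tree whose leaves are at distance $t$ from the root and whose other vertices have degree $d$. We always write $\Lambda:=d(d-1)^{t-1}$ for its number of leaves.

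A {\em $(d,t,r)$-skeleton} of a graph $G$ is a non-empty induced bipartite subgraph $S$ of $G$, together with a partition of $V(S)$ into sets called {\em hubs} and {\em spiders}, such that the following hold.
\begin{itemize}
\item[(S1)] Each hub and each spider induces a tree of diameter at most $4r$. For a spider, this tree is obtained from $T(d,t)$ by subdividing some edges incident with leaves.
\item[(S2)] Each leaf of a spider has exactly one neighbour in $S$ outside this spider, and the neighbour lies in a hub. Different leaves of one spider give different hubs. No other edge of $S$ joins different parts.
\end{itemize}
The {\em incidence graph} $I$ of $S$ is obtained by contracting every hub and every spider. We call its vertices {\em nodes}. It is bipartite, every spider has degree $\Lambda$ in it, and (S1) gives
\[g(I)\geq g(G)/(4r+1). \eqno{(2.1)}\]

\begin{lemma}\label{skeleton}
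Let $d\geq3$, $D\geq1$ and $r\geq t\geq1$ be integers with
\[(d-1)^{r-t}\geq128D\Lambda^2d(4r+2). \eqno{(2.2)}\]
Every graph $G$ with $\delta(G)\geq d$ and $g(G)>8r+2$ has a $(d,t,r)$-skeleton in which the number of spiders is more than $D$ times the number of hubs.
\end{lemma}
\begin{proof}
We may assume that every non-empty proper induced subgraph of $G$ has a vertex of degree less than $d$. Applying this to $G-v$ for some vertex $v$, we see that $G$ has a vertex of degree at most $d$. So $G$ is $d$-degenerate. Fix an orientation of $G$ with all out-degrees at most $d$.

Let $X$ be a maximal set of vertices at pairwise distance more than $2r$. Assign every vertex to a nearest vertex of $X$, breaking ties by a fixed linear order on $X$. The {\em cell} $V_x$ is the set of vertices assigned to $x$. It contains all vertices within distance $r$ of $x$, and each of its vertices is joined to $x$ by a path of length at most $2r$ inside $V_x$. Since $g(G)>8r+2$, each cell induces a tree, which we root at $x$, and any two cells are joined by at most one edge. Fix a copy $T_x$ of $T(d,t)$ in $G[V_x]$ with root $x$.

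Let $u$ be a leaf of $T_x$. A {\em leg at $u$} is a path that starts at $x$, runs inside $V_x$ through $u$, uses one {\em crossing edge} into another cell $V_y$, and then runs inside $V_y$ to $y$. We call $y$ its {\em target}. The vertex $u$ has at least $(d-1)^{r-t}$ descendants at depth $r$. Each of them is, or has as a descendant, a leaf of $G[V_x]$, and such a leaf has a neighbour outside $V_x$. So there are at least $(d-1)^{r-t}$ legs at $u$. Distinct legs starting at $x$ have distinct targets. A vertex of $X-\{x,y\}$ {\em threatens} a leg from $x$ to $y$ if its cell contains an out-neighbour of a vertex of the leg. Each leg is threatened by at most $d(4r+2)$ vertices.

Set
\[q:=\frac{1}{16\Lambda d(4r+2)}\quad\text{and}\quad p:=\frac{q}{4D}.\]
Independently, give each $x\in X$ type 1 with probability $q$, type 2 with probability $p$, and type 0 otherwise. Also give each cell one of its two proper $2$-colorings, uniformly and independently. A leg is {\em open} if its target has type 2 and the ends of its crossing edge have different colors. At each leaf of each $T_x$, {\em select} the first open leg in a fixed order, if there is one. We say that $x$ {\em succeeds} if it has type 1, a leg is selected at every leaf of $T_x$, and all vertices threatening these legs have type 0.

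Condition on $x$ having type 1 and on the coloring of $V_x$, and fix a leaf $u$ of $T_x$. The legs at $u$ are open independently, each with probability $p/2$. By (2.2), none is open with probability at most $e^{-\Lambda}\leq1/(4\Lambda)$. Now condition also on which leg is selected at $u$. A vertex threatening this leg is either unaffected by the conditioning or is the target of a leg known not to be open. So it has non-zero type with probability at most $(p+q)/(1-p/2)\leq4q$. Hence, some threatening vertex has non-zero type with probability at most $4qd(4r+2)=1/(4\Lambda)$. Summing over the $\Lambda$ leaves and removing the conditioning, we find that $x$ succeeds with probability at least $q/2$. Since $q/2>Dp$, in some outcome the number of successful vertices is more than $D$ times the number of vertices of type 2.

Let $S$ be the union of the selected legs of the successful vertices. Its non-empty intersections with the cells of type 1 and type 2 are the spiders and the hubs, respectively. Then $S$ is properly $2$-colored and satisfies (S1) and (S2). It remains to show that $S$ is induced. Since $S$ meets each cell in a subtree, it contains every edge of $G[V(S)]$ inside a cell. Consider an edge of $G[V(S)]$ between different cells, oriented from $a$ to $b$. The vertex $a$ lies on a selected leg from a successful vertex $x$ to a target $y$. The cell of $b$ has non-zero type, so it is $V_x$ or $V_y$. Hence, $ab$ is the unique edge between $V_x$ and $V_y$, and it belongs to that leg.
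\end{proof}

We now explain how a skeleton $S$ is used. Let $A$ be a tree with some half-edges, called {\em stubs}, attached to its vertices, so that each vertex has at most $d$ edges and stubs in total. To {\em place} $A$ in a spider, we choose a copy of $A$ among the vertices at distance less than $t$ from the root of the spider. For each stub, we also choose a path in the spider from the vertex of the stub to a leaf, using no edge of $A$, so that different stubs use different first edges. The hub adjacent to this leaf is the {\em foot} of the stub. Different stubs of $A$ have different feet.

If some vertex $v$ of $A$ is within distance $t-1$ of all vertices of $A$, then $A$ can be placed in any spider, with $v$ at the root. If $v$ is within distance $t-2$ of all vertices, then $v$ can be put at the root or at a neighbour of the root. So in this case we can prescribe the side of the bipartition of $S$ that contains $v$.

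Suppose that trees are placed in distinct spiders. Two stubs are {\em joined} by a path $P$ of $I$ if the ends of $P$ are their feet and $P$ avoids these spiders. The paths chosen for the two stubs then extend, through the nodes of $P$ in order, to a path of $S$ between the vertices of the stubs. We call it a {\em link}. Its length is at least $2$ and at most $(|V(P)|+2)(4r+1)$.

\begin{lemma}\label{lift}
Suppose that trees are placed in distinct spiders and that all their stubs are joined in pairs by vertex disjoint paths of $I$. Then the union $R$ of the placed trees and the links is an induced subgraph of $G$.
\end{lemma}
\begin{proof}
The graph $R$ meets each hub and each spider in a subtree or not at all. So it contains every edge of $S[V(R)]$ inside a part. Any other edge of $S[V(R)]$ is incident with a leaf of a spider. This leaf has degree two in $S$ and is an internal vertex of a link, so the edge belongs to $R$. Since $S$ is induced in $G$, so is $R$.
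\end{proof}

A {\em bridge} is a path $v_1v_2\cdots v_6$ with six stubs: an {\em entry} stub at $v_1$, an {\em exit} stub at $v_6$, a pair of stubs at $v_1,v_4$, and a pair of stubs at $v_3,v_6$. It can be placed in any spider when $t\geq4$. Suppose that the two pairs are joined, giving links of lengths $b$ and $c$. We call $(b,c)$ the {\em type} of the bridge. The bridge and these two links contain four induced $(v_1,v_6)$-paths, called its {\em routes}. The first uses neither link, the second and third use one link each, and the fourth uses both links and the edge $v_4v_3$. Their lengths are $5$, $b+2$, $c+2$ and $b+c+1$, and
\[5+(b+c+1)=(b+2)+(c+2)+2. \eqno{(2.3)}\]

For a set $A$ of hubs, let $\partial A$ be the set of hubs outside $A$ that have a common neighbour in $I$ with a hub of $A$. To {\em restrict} $I$ to a set of hubs is to keep only these hubs and the spiders all of whose neighbours are among them.

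\begin{lemma}\label{expander}
There is an absolute constant $x_0$ with the following property. Let $D\geq1$, and suppose that $I$ has at least $2D$ times as many spiders as hubs. Then $I$ can be restricted to a non-empty set of hubs, of size $n$ say, so that in the restricted graph every hub has degree at least $D$, and
\[|\partial A|\geq|A|/\log^3|A|\quad\text{for every set $A$ of hubs with $x_0\leq|A|\leq n/2$.} \eqno{(2.4)}\]
\end{lemma}
\begin{proof}
For $x\geq3$, set $\psi(x):=2-1/\log x$. This function is increasing and lies between $1$ and $2$. Let $e(X)$ be the number of spiders with all neighbours in $X$. Choose a set $X$ of at least three hubs maximizing $\mu:=e(X)/(|X|\psi(|X|))$, and restrict $I$ to $X$. Set $n:=|X|$. Then $\mu\geq D$, and $e(X')\leq\mu|X'|\psi(n)$ for all $X'\subseteq X$. Applying this to $X'=X-\{v\}$, we see that each hub $v$ has degree at least $\mu\psi(n)\geq D$.

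Let $A\subseteq X$ have size $x$ with $3\leq x\leq n/2$, and set $s:=|\partial A|$. We may assume that $s\leq x/2$. Since $e(X)\leq e(A\cup\partial A)+e(X-A)$, we have
\[n\psi(n)\leq(x+s)\psi(x+s)+(n-x)\psi(n).\]
Hence, $x\psi(2x)\leq x\psi(n)\leq x\psi(3x/2)+2s$. So
\[s\geq\frac{x\log(4/3)}{2\log(2x)\log(3x/2)},\]
which is at least $x/\log^3x$ when $x$ is large.
\end{proof}

The last two lemmas are needed only for Theorem \ref{mod thm}. The first is a version of a result of Penev, Thomass\'e and Trotignon \cite{PTT}, and we include a short proof.

\begin{lemma}\label{isolate}
Let $k\geq1$. Every graph $K$ with $\delta(K)>4k^2$ has a set $X$ of more than $2k^2$ vertices such that $K[X]$ is $k$-connected and at most $2k^2$ vertices of $X$ have a neighbour outside $X$.
\end{lemma}
\begin{proof}
For $B\subseteq V(K)$, set $\omega(B):=\sum_{v\notin B}\min\{k,|N(v)\cap B|\}$. Let $B$ be a minimal non-empty set with $\omega(B)\leq2k^2$. Let $X$ consist of $B$ and all vertices with at least $k$ neighbours in $B$. At most $\omega(B)$ vertices of $X$ have a neighbour outside $X$. A vertex of $B$ has at most $\omega(B)$ neighbours outside $B$, so $|B|>2k^2$.

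Assume that deleting a set $C$ of fewer than $k$ vertices splits $X$ into non-empty sets $X_1,X_2$ with no edge between them. Each vertex of $X-B$ has a neighbour in $B-C$, so both sets $B_i:=B\cap X_i$ are non-empty. A vertex outside $C$ contributes no more to $\omega(B_1)+\omega(B_2)$ than to $\omega(B)$. Hence, $\omega(B_1)+\omega(B_2)\leq2k^2+2k|C|<4k^2$, contrary to the choice of $B$.
\end{proof}

\begin{lemma}\label{linked}(\cite{TW})
In a $10k$-connected graph, any at most $k$ disjoint pairs of vertices can be joined by vertex disjoint paths, one for each pair.
\end{lemma}

\section{Proof of Theorem \ref{main thm}}

We may assume that $F$ is a spanning forest of $H$. We prove Theorem \ref{main thm} in the following form.

\begin{theorem}\label{exact}
Let $F$ be a spanning forest of a graph $H$, and let $f_1,\ldots,f_q$ be the edges of $H$ not in $F$. Let $G$ be a graph with $\delta(G)\geq d:=\max\{3,\Delta(H)\}$ and sufficiently large girth. Then there is $\ell\geq g(G)$ with the following property. If $H'$ is obtained from $H$ by replacing each $f_i$ with a path of length $w_i\in[\log^{600}\ell,\ell]$, and $H'$ is bipartite, then $H'$ is isomorphic to an induced subgraph of $G$.
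\end{theorem}
\begin{proof}
Set
\[t:=|V(H)|+4,\quad r:=\lfloor(g(G)-9)/32\rfloor,\quad\text{and}\quad D:=\lfloor e^{\sqrt r}\rfloor.\]
The numbers $d,t,\Lambda$ and $q$ are bounded in terms of $H$. All estimates below are asserted for $g(G)$ sufficiently large in terms of $H$. In particular, (2.2) holds with $2D$ in place of $D$. Let $S$ be the skeleton given by Lemma \ref{skeleton}. Restrict its incidence graph by Lemma \ref{expander}, and call the result $I$. Then $I$ has $n$ hubs, each of degree at least $D$, and satisfies (2.4). By (2.1), we have $g(I)>8$. It follows that $n>D$, so $r\leq\log^2n$. Set
\[\theta:=\log^{1/4}n,\quad z:=\exp(\log^{1/20}n),\quad\kappa:=\lceil3\log^4n\rceil,\quad L:=\lfloor\log^7n\rfloor,\quad\ell:=z^{1/5}.\]
Every fixed power of $\log n$ is $z^{o(1)}$, and $z=n^{o(1)}$. So $\ell\geq g(G)$. Moreover,
\[L^4\leq(5\log\ell)^{560}\leq\log^{600}\ell. \eqno{(3.1)}\]

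For a set $Z$ of nodes, let $Z^+$ be the set of hubs that lie in $Z$ or are adjacent to a spider in $Z$. Then $|Z^+|\leq\Lambda|Z|$. Note that a path of $I$ that starts at a hub and has no hub in $Z^+$ avoids $Z$. For a set $A$ of hubs disjoint from $Z$, let $B_j(A,Z)$ be the set of hubs that can be reached from $A$ by a path of $I-Z$ with at most $j$ spiders.

\begin{claim}\label{large}
If $|A|\geq2\Lambda(|Z|+1)\log^3n$, then $|B_\kappa(A,Z)|>n/2$.
\end{claim}
\begin{proof}[Subproof.]
Write $B_j:=B_j(A,Z)$. We have $\partial B_j-Z^+\subseteq B_{j+1}$. So by (2.4), as long as $|B_j|\leq n/2$ we have $|B_{j+1}|\geq(1+1/(2\log^3n))|B_j|$. The $\kappa$-th power of this factor is at least $n$.
\end{proof}

Let $Y$ be a set of hubs. A hub $v\notin Y$ is {\em exposed to $Y$} if two of the spiders adjacent to $v$ have a neighbour in $Y$. Such a hub is the middle of a path of length four between two hubs of $Y$. Since $g(I)>8$,
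\[\text{at most $|Y|^2$ hubs are exposed to $Y$.} \eqno{(3.2)}\]
Set $\phi(x):=\max\{x^{2/3},x/\theta\}$. A {\em $Y$-trap at $v$} is a set $A$ of hubs, containing $v$ and disjoint from $Y$, such that
\begin{itemize}
\item $D/2\leq|A|\leq z^2$ and $|\partial A-Y|\leq\phi(|A|)$, and
\item each hub of $A$ is joined to $v$ by a path that has at most $\theta^2$ spiders and has all its hubs in $A$.
\end{itemize}
A hub $v$ is {\em $Y$-good} if it is not in $Y$, it is not exposed to $Y$, and there is no $Y$-trap at $v$.

\begin{claim}\label{good}
If $|Y|\leq z$, then there is a spider all of whose neighbours are $Y$-good.
\end{claim}
\begin{proof}[Subproof.]
First, we show that there are $Y$-traps at no more than $n^{1/4}$ hubs. Assume not, and choose one trap at each such hub. A hub in a trap shares a spider with at most $z^2+z+\phi(z^2)\leq3z^2$ hubs. So any given hub lies in at most $(4z^2)^{\theta^2}=n^{o(1)}$ of the chosen traps. Hence, each chosen trap meets $n^{o(1)}$ others, and by (3.2) only $n^{o(1)}$ of them contain an exposed hub. As there are at most $z^2$ possible sizes, we can find at least $n^{1/5}$ pairwise disjoint traps of the same size $x$ that contain no exposed hub. Each such trap $A$ satisfies $|\partial A\cap Y|\leq\Lambda x$.

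Suppose that $x\leq\theta^3$, so that $\phi(x)=x^{2/3}$. There are at most $(z+1)^{\Lambda x}=n^{o(1)}$ possibilities for $\partial A\cap Y$. So this set is the same for $x$ of the traps. Their union $A'$ has $x^2$ hubs, and
\[|\partial A'|\leq\Lambda x+x^{5/3}<x^2/\log^3(x^2)\]
as $x\geq D/2$. This contradicts (2.4).

So $x>\theta^3$ and $\phi(x)=x/\theta$. Let $A'$ be the union of $\lceil z\rceil$ of the traps, and set $y:=|A'|\leq z^4$. Then $|\partial A'|\leq z+y/\theta\leq2y/\theta$, while $\log^3y\leq64\log^{3/20}n<\theta/2$. This again contradicts (2.4).

Hence, the set $Y'$ of hubs that are not $Y$-good has size at most $2n^{1/4}$. By (3.2), some hub outside $Y'$ is not exposed to $Y'$. It has at least two adjacent spiders, and one of them has no neighbour in $Y'$.
\end{proof}

\begin{claim}\label{escape}
Let $|Y|\leq z$, let $v$ be a $Y$-good hub, and let $W$ be a set of at most $z$ nodes with $v\notin W$. Assume that for each $j\geq0$, at most $\Lambda(2j+3)$ nodes of $W$ can be reached from $v$ by a path of length at most $2j+2$ whose other nodes avoid $Y\cup W$. Then $|B_{2\kappa}(\{v\},Y\cup W)|>n/2$.
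\end{claim}
\begin{proof}[Subproof.]
Write $B_j:=B_j(\{v\},Y\cup W)$ and $x_j:=|B_j|$. A hub of $\partial B_j-Y$ that is not in $B_{j+1}$ is either a hub counted in the assumption or a neighbour of a spider counted there. So
\[x_{j+1}\geq x_j+|\partial B_j-Y|-\Lambda^2(2j+3).\]
Since $v$ is not exposed to $Y$ and $I$ has no $4$-cycle, we get $x_1\geq D-1-3\Lambda^2\geq D/2$.

Suppose that $1\leq j\leq\theta^2$, that $x_j\leq z^2$, and that $x_j^{1/3}\geq(D/2)^{1/3}+(j-1)/8$. Since $B_j$ is not a $Y$-trap at $v$, we have
\[|\partial B_j-Y|>\phi(x_j)\geq x_j^{2/3}\geq2\Lambda^2(2j+3).\]
So $x_{j+1}\geq x_j+\phi(x_j)/2$. This gives both $x_{j+1}^{1/3}\geq x_j^{1/3}+1/8$ and $x_{j+1}\geq(1+1/(2\theta))x_j$. Since $(1+1/(2\theta))^{\theta^2-2}>z^2$, it follows by induction that $x_j>z^2$ for some $j\leq\theta^2\leq\kappa$. Now apply \ref{large} to $B_j$ and $Y\cup W$.
\end{proof}

A {\em port} is a subtree of $I$, rooted at a hub, in which no spider is a leaf. Its {\em size} is its number of hubs, and its {\em depth} is the largest number of spiders on a path in it starting at the root. A port of size $s$ has fewer than $2s$ nodes. If, in some subgraph of $I$, at least $s$ hubs can be reached from a hub $v$ by paths with at most $j$ spiders, then this subgraph contains a port with root $v$, size $s$ and depth at most $j$. In particular, a port can be shrunk to any smaller positive size.

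\begin{claim}\label{ports}
Let $Z$ be a set of nodes and $s$ be a positive integer with $|Z|+s\leq\sqrt z$. Then $I-Z$ contains a spider $e$ and $\Lambda$ disjoint ports avoiding $e$, one rooted at each neighbour of $e$, each of size $s$ and depth at most $7\kappa$.
\end{claim}
\begin{proof}[Subproof.]
For $1\leq i\leq\Lambda$, set $s_i:=(|Z|+s+\kappa)\kappa^{\Lambda+1-i}$. Then $\Lambda(|Z|+2\sum_is_i)\leq z$. We first choose disjoint ports $Q_1,\ldots,Q_\Lambda$ in $I-Z$, where $Q_i$ has size $s_i$ and depth at most $2\kappa$. To obtain $Q_i$, apply \ref{good}, and then \ref{escape} with $W=\emptyset$, to the set $(Z\cup V(Q_1\cup\cdots\cup Q_{i-1}))^+$. Now set $Y:=(Z\cup V(Q_1\cup\cdots\cup Q_\Lambda))^+$. By \ref{good}, there is a spider $e$ whose neighbours are $Y$-good. It lies neither in $Z$ nor in any $Q_i$.

For $i=1,\ldots,\Lambda$ in turn, we find a path $P_i$ with at most $3\kappa$ spiders from a neighbour of $e$ to $Q_i$, and a port $R_i\subseteq P_i\cup Q_i$ rooted at this neighbour. At step $i$, let $X_i$ be the set of neighbours of $e$ not yet used as roots, and set
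\[W_i:=\{e\}\cup\bigcup_{k<i}V(P_k),\qquad Z_i:=Z\cup W_i\cup\bigcup_{k<i}V(R_k)\cup\bigcup_{k>i}V(Q_k).\]
We let $P_i$ be a shortest path from $X_i$ to $Q_i$ in $I-Z_i$. Such a path contains only one hub of $X_i$, and it avoids $Q_k$ for $k>i$. So at every step, $X_i$ and $V(Q_i)$ are disjoint from $Z_i$.

We must show that $P_i$ exists and is short. Fix $v\in X_i$ and $k<i$. Suppose that a node $u$ of $P_k$ is reached from $v$ by a path of length at most $2j+2$ whose other nodes avoid $Y\cup W_i$. This path lies in $I-Z_k$, and $v\in X_k$. By the choice of $P_k$, the node $u$ is one of the first $2j+3$ nodes of $P_k$. Hence, \ref{escape} applies to $v$, $Y$ and $W_i$, and it gives
\[|B_{2\kappa}(\{v\},Z_i)|\geq|B_{2\kappa}(\{v\},Y\cup W_i)|>n/2.\]
On the other hand,
\[|Z_i|+1\leq|Z|+2+\Lambda(6\kappa+1)+2\Lambda s+4s_i/\kappa\leq12\Lambda s_i/\kappa.\]
So by \ref{large}, more than $n/2$ hubs can be reached from the hubs of $Q_i$ by paths of $I-Z_i$ with at most $\kappa$ spiders. Hence, $P_i$ exists and has at most $3\kappa$ spiders.

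In $P_i\cup Q_i$, every hub of $Q_i$ can be reached from the first hub of $P_i$ by a path with at most $7\kappa$ spiders. So we can choose $R_i$ of size $s$ and depth at most $7\kappa$. It avoids $Z_i$, so $R_1,\ldots,R_\Lambda$ are as required.
\end{proof}

We now build a copy of $H'$ by placing trees and joining stubs. For $0\leq j\leq5q+4$, set $\sigma_j:=\lceil z^{1/4}\rceil\kappa^j$. A node is {\em used} if it is a spider containing a placed tree, or if it lies on a path joining two stubs. Every stub that has not yet been joined will own a port rooted at its foot, of size at most $\sigma_{5q+4}$ and depth at most $8\kappa$. These ports will be disjoint from each other and from the used nodes.

\begin{claim}\label{moves}
Assume that there are at most $\sigma_0$ used nodes and at most $2q+6$ ports. Then the following operations can be carried out, keeping the ports and the used nodes disjoint.
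\begin{itemize}
\item[(1)] Place a bridge or a component of $F$ in a new spider, and give its stubs ports of depth at most $7\kappa$ and of any prescribed sizes up to $\sigma_{5q+4}$.
\item[(2)] When two ports have size at least $\sigma_j$ and all others have size at most $\sigma_{j-1}$, discard these two ports and join their stubs by a path with at most $36\kappa+1$ nodes. The resulting link has length at most $L$.
\item[(3)] When one port has size at least $\sigma_j$ and depth at most $7\kappa$, and all others have size at most $\sigma_{j-1}$, replace it by a port with the same root, of depth at most $8\kappa$ and of any prescribed size up to $\sigma_{5q+4}$.
\end{itemize}
\end{claim}
\begin{proof}[Subproof.]
For (1), apply \ref{ports} with $s=\sigma_{5q+4}$ and with $Z$ consisting of the used nodes and all current ports. This is possible as $(4q+14)\sigma_{5q+4}\leq\sqrt z$. Then shrink the new ports that are needed and discard the rest.

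For (2) and (3), let $Z$ consist of the used nodes and the other ports. Then $|Z|\leq(4q+13)\sigma_{j-1}$, so \ref{large} applies to the set of hubs of each large port. This gives (3). In case (2), it gives a path of $I-Z$ between the two roots with at most $8\kappa+2\kappa+8\kappa$ spiders. The link has length at most $(36\kappa+3)(4r+1)\leq L$.
\end{proof}

Give the components of $F$ one stub for each end of each $f_i$. Place them one at a time by \ref{moves} (1), in such a way that the bipartition of $S$ agrees on $V(H)$ with a fixed bipartition of $H'$. This is possible by the choice of $t$. Give the two stubs of $f_i$ ports of sizes $\sigma_{5i+4}$ and $\sigma_{5i}$. We treat the edges in the order $f_q,\ldots,f_1$. So while $f_i$ is being treated, the ports of the remaining edges have size at most $\sigma_{5i-1}$.

Call the stub of $f_i$ with the larger port {\em active}. To {\em append a bridge}, we do the following.
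\begin{itemize}
\item Place a bridge. Give its entry stub a port of size $\sigma_{5i+4}$, its first pair of stubs ports of size $\sigma_{5i+3}$, its second pair ports of size $\sigma_{5i+2}$, and its exit stub a port of size $\sigma_{5i+1}$.
\item By \ref{moves} (2), join the active stub to the entry stub, then join the first pair, and then join the second pair.
\item By \ref{moves} (3), enlarge the port of the exit stub to size $\sigma_{5i+4}$. This stub is now the active one.
\end{itemize}

First, append $L^2+2L+4$ bridges. Since there are at most $L^2$ types, we can choose $L+2$ disjoint pairs of these bridges, each pair consisting of two bridges of the same type. In each pair, take the second route of one bridge and the third route of the other. In every other bridge, take the first route. Together with the links between the bridges, these routes form a path from one end of $f_i$ to the vertex of the active stub. By (3.1), its length $\lambda$ satisfies
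\[\lambda\leq(L^2+2L+4)(2L+2)\leq L^4-L\leq w_i-L.\]

Next, as long as $\lambda\leq w_i-2L-5$, append another bridge and extend the path along its first route. Each such step increases $\lambda$ by at least $5$ and at most $L+5$. So we stop with
\[w_i-2L-5<\lambda\leq w_i-L.\]

Finally, join the active stub to the other stub of $f_i$ by \ref{moves} (2). We obtain a path between the ends of $f_i$, of length $\lambda'$ with $0\leq w_i-\lambda'<2L+5$. Since the bipartitions of $S$ and $H'$ agree on $V(H)$, we have $w_i-\lambda'=2j$ for some integer $j$ with $0\leq j\leq L+2$. In $j$ of the chosen pairs of bridges, change to the first route of one bridge and the fourth route of the other. By (2.3), the path now has length exactly $w_i$.

At most $2\ell$ bridges are appended for each edge. So at most $|V(H)|+112q(2\ell+1)\kappa\leq\sigma_0$ nodes are ever used. There are never more than $2q+6$ ports. Hence, all applications of \ref{moves} are valid.

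When all edges have been treated, the placed trees and the links form an induced subgraph of $G$ by Lemma \ref{lift}. From each bridge and its two inner links, delete the vertices that are not on the chosen route. What remains is an induced copy of $H'$.
\end{proof}

\section{Proof of Theorem \ref{mod thm}}

Here only a bounded number of links is needed, and their lengths may be arbitrary. So high connectivity can take the place of expansion.

\begin{proof}[Proof of Theorem \ref{mod thm}]
Set $t:=4$, so that $\Lambda\leq d^4$. Set
\[k_0:=h+m|E(H)|\leq mdh,\quad k:=6k_0\Lambda,\quad D:=4k^2,\quad r:=80+\lceil6\log_d(mh)\rceil.\]
Since $128\cdot144<3^9$, $4r+2\leq d^{r/8}$ and $d-1\geq d^{1/2}$, we have
\[128D\Lambda^2d(4r+2)\leq d^{28+r/8}(mh)^2\leq d^{(r-4)/2}\leq(d-1)^{r-4}.\]
Moreover, $g(G)>16r+4$. So Lemma \ref{skeleton} gives a skeleton $S$, and by (2.1) its incidence graph $I$ has no $4$-cycle. Repeatedly delete a hub of degree at most $D$ together with its adjacent spiders. As there are more than $D$ times as many spiders as hubs, something remains. So we may assume that every hub of $I$ has degree more than $D$.

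Choose one neighbour of each spider as its {\em head}. Let $K$ be the graph on the hubs in which, for each spider, the head is joined to the other neighbours of that spider. We call these edges the {\em star} of the spider. Since $I$ has no $4$-cycle, the stars are edge disjoint and $\delta(K)>4k^2$. Let $X$ be the set given by Lemma \ref{isolate}. Call a hub of $X$ {\em inner} if all its neighbours in $K$ belong to $X$, and {\em outer} otherwise. There are at most $2k^2$ outer hubs, and there is an inner hub. Counting the neighbours of this hub shows that there are more than $2k^2$ inner hubs.

We greedily choose $k_0$ spiders whose neighbourhoods are disjoint subsets of $X$. At each step, fewer than $k$ hubs are adjacent to the spiders already chosen. Take an inner hub $y$ that is not one of them. As $I$ has no $4$-cycle, at most $2k^2+k$ of the spiders adjacent to $y$ are adjacent to one of these hubs or to an outer hub. Take any other spider adjacent to $y$. Its head is equal or adjacent to $y$ in $K$, so the head lies in $X$ and is inner. Hence, all neighbours of this spider lie in $X$.

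Since $w$ has even sum on every cycle, $V(H)$ has a $2$-coloring in which the ends of an edge $f$ have different colors exactly when $w(f)$ is odd. In $h$ of the chosen spiders, place the vertices of $H$, each with one stub for each incident edge, so that this coloring agrees with the bipartition of $S$. In the other chosen spiders, place $m$ bridges for each edge of $H$. Pair up the stubs so that the two inner pairs of each bridge are paired, and so that the bridges of each edge are arranged in series between the ends of that edge.

Deleting the stars of the chosen spiders from $K[X]$ removes at most $k_0\Lambda$ edges, and so leaves a $5k_0\Lambda$-connected graph. There are at most $k_0\Lambda/2$ pairs of stubs, and all their feet are distinct. By Lemma \ref{linked}, this graph has vertex disjoint paths between the feet of paired stubs.

All edges of a star contain its head. So a star is used by at most one of these paths, and in at most two edges, which are then consecutive. Replace each such edge, or pair of consecutive edges, by the two-edge path of $I$ through the corresponding spider. This gives vertex disjoint paths of $I$ joining the stubs. By Lemma \ref{lift}, the placed trees and the links form an induced subgraph of $G$.

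Fix an edge $f$ of $H$. For $0\leq j\leq m$, let $\Sigma_j\subseteq\mathbb{Z}/2m\mathbb{Z}$ be the set of all sums obtained by choosing the length of one route in each of the first $j$ bridges of $f$. Since $S$ is bipartite, the elements of $\Sigma_j$ all have the same parity. So $1=|\Sigma_0|\leq\cdots\leq|\Sigma_m|\leq m$, and $|\Sigma_j|=|\Sigma_{j-1}|$ for some $j$. Then $\Sigma_{j-1}$ is invariant under adding the difference of any two route lengths of the $j$-th bridge. By (2.3), it is invariant under adding $2$. Hence, $|\Sigma_m|=m$.

Every path of $S$ between the ends of $f$ has length of the same parity as $w(f)$. So we can choose routes for which the resulting path has length congruent to $w(f)$ modulo $2m$. Doing this for every edge, and deleting the vertices that are not on the resulting paths or in $V(H)$, gives the required induced subdivision.
\end{proof}

\end{document}
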